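\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\pp}{\mathfrak{p}}

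\title{Cohomological Dimension of Non-Paracompact Berkovich Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Ber90,Ber93}, Berkovich showed that a paracompact non-archimedean analytic space of dimension $d$ has no sheaf cohomology above degree $d$. We determine what happens without paracompactness. On every analytic space of dimension $d$, over every ground field, cohomology with supports in an arbitrary closed set vanishes above degree $2d$. This is optimal, and open subsets of affine space can have cohomology in degree $2d-1$. More precisely, on a strictly analytic space over a non-trivially valued field of density $\aleph_t$, the category of sheaves of vector spaces has homological dimension exactly $\min(2d,d+t+1)$. We obtain corresponding results for \'etale sheaves.
\end{abstract}

\maketitle

\section{Introduction}
The basic vanishing theorems of non-archimedean geometry assume paracompactness. Berkovich proved that a paracompact $k$-analytic space of dimension $d$ has topological dimension at most $d$ and \'etale $\ell$-cohomological dimension at most $2d+\cd_\ell(k)$ (\cite{Ber93} Proposition 1.2.18 and Theorem 4.2.6). De Jong and van der Put proved similar results for paracompact rigid spaces \cite{dJvdP}, and there are bounds for definable sets in \cite{CEY}. When $k$ has no countable dense subset, for example when $k=\mathbb{C}((z))$, paracompactness already fails for open subsets of the affine plane.

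General topology gives no substitute for these theorems, since open subsets of profinite sets can have arbitrarily large cohomological dimension (\cite{Pierce}, \cite{Aoki}). The arguments of \cite{Osofsky} and \cite{Goblot} give a bound which grows with the size of $k$ and is vacuous from $\aleph_\omega$ on. To our knowledge, it was not known whether the cohomological dimension of an analytic space is always finite, nor whether Berkovich's bounds can fail. In this paper we settle both questions. The answer is the minimum of a set-theoretic bound and a geometric one, as in the bounds of Gruson and Jensen for the projective dimension of flat modules \cite{GJ}.

\begin{theorem}\label{main}
Let $k$ be a complete non-archimedean field and $X$ a $k$-analytic space of dimension $d\ge1$. Let $\aleph_t$ be the least infinite cardinal such that $k$ has a dense subset of cardinality at most $\aleph_t$, and put
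\[s=\min(d,t+1).\]
Let $\Lambda$ be a field and $\ell$ a prime.
\begin{enumerate}
\item We have $H^i_Z(|X|,F)=0$ for all $i>d+s$, all closed $Z\subseteq|X|$ and all abelian sheaves $F$. The category of sheaves of $\Lambda$-vector spaces on $|X|$ has homological dimension at most $d+s$.
\item The category of \'etale sheaves of $\FF_\ell$-vector spaces on $X$ has homological dimension at most $2d+s+\cd_\ell(k)$.
\item Suppose $k$ is non-trivially valued and $X$ is strictly analytic. Then the homological dimension in (1) equals $d+s$, and some open subset of $|X|$ has a sheaf with nonzero $H^{d+s-1}$.
\item Suppose in addition that $k$ is algebraically closed and $\ell$ is not the residue characteristic. Then the homological dimension in (2) equals $2d+s$, and some open subset of $X$ has an \'etale $\FF_\ell$-sheaf with nonzero $H^{2d+s-1}$.
\end{enumerate}
\end{theorem}
The upper bounds are Theorems \ref{flabby} and \ref{homdim}, and the lower bounds are Theorem \ref{sharp}.
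\vspace{1em}

In particular, over every ground field, $R\Hom$ of bounded complexes of sheaves of vector spaces on $|X|$ is bounded, and $R^if_*=0$ for $i>2d$ and every continuous map $f$ out of $|X|$. In the other direction, let $d\ge2$ and let $k$ be a field as in (4) with no countable dense subset. Then both of Berkovich's bounds on cohomology fail for open subsets of $\Aff^d_k$. For $\Aff^3$ over $\mathbb{C}((z))$, the homological dimension in (1) is $5$ if the continuum hypothesis holds and $6$ otherwise.

The paper has two parts, and its main point is the bound $2d$. Section \ref{retractions} is geometric. By a theorem of Poineau \cite{Poineau}, a complete algebraically closed subfield of the ground field defines a retraction of affine space. Applying $m$ commuting retractions to a point produces an $m$-dimensional cube of points. We show that a chain complex attached to this cube has length at most $d$ up to homotopy, however large $m$ is. The reason is that it is controlled by chains of primes in a ring of transcendence degree at most $d$.

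Section \ref{cohomology} treats sheaves. Given an open subset $U$ of an affinoid space, we filter $\ZZ_U$ along a chain of smaller subfields, filter each graded piece in the same way, and continue until the subfields have countable dense subsets. This way of descending through the cardinals goes back to Davies \cite{Davies}. Each step adds a retraction and would ordinarily cost one cohomological degree. The results of Section \ref{retractions} bound the total cost independently of the number of steps.

\textbf{Conventions}:
Analytic spaces are those of \cite{Ber93}. They need not be good or Hausdorff, and $k$ may be trivially valued unless we say otherwise. We write $\Aff^n$ for analytic affine space. For a locally closed subset $S$, the constant sheaf on $S$ with value $A$, extended by zero, is denoted $A_S$. The homological dimension of an abelian category is the supremum of the $i$ for which $\Ext^i$ is not identically zero.

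\section{Commuting Retractions of Affine Space}\label{retractions}
In this section $K$ is a complete, algebraically closed, non-trivially valued field, and a \emph{subfield} of $K$ is required to have the same three properties. Write $K[u]=K[u_1,\ldots,u_n]$, and let $P_\nu$ be the space of polynomials of degree at most $\nu$. A \emph{seminorm} on $K[u]$ is an ultrametric seminorm on the underlying $K$-vector space. The points of $\Aff^n_K$ are the nonzero multiplicative seminorms. We order seminorms pointwise.

For a subfield $E\subseteq K$ and a seminorm $z$ on $E[u]$, the tensor product seminorm on $K[u]$ is
\[z_K(f)=\inf\Big\{\max_j|a_j|\,z(f_j)\ :\ f=\sum_j a_jf_j,\ a_j\in K,\ f_j\in E[u]\Big\}.\]
This construction is transitive in towers of fields. We recall a standard estimate.

\begin{lemma}\label{tensor}
Let $f\in P_\nu$ and $0<\gamma<1$. There is an expression $f=\sum a_jf_j$, with $a_j\in K$ and $f_j\in E[u]\cap P_\nu$, such that for every seminorm $z$ on $E[u]$,
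\[\gamma\max_j|a_j|\,z(f_j)\le z_K(f)\le\max_j|a_j|\,z(f_j).\]
Moreover, $z_K$ restricts to $z$ on $E[u]$.
\end{lemma}
\begin{proof}
The $E$-span of the coefficients of $f$ has a $\gamma$-orthogonal basis $(a_j)$, meaning that $|\sum c_ja_j|\ge\gamma\max|c_ja_j|$ for $c_j\in E$ (\cite{BGR} Section 2.6). Expand $f=\sum a_jf_j$. The upper bound is clear.

Let $f=\sum b_ig_i$ be another expression. The $j$-th coordinate functional has norm at most $(\gamma|a_j|)^{-1}$. It extends to a functional $\phi_j$ on the finite-dimensional span of the $a$'s and $b$'s with an arbitrarily small increase in norm. The lower bound follows from $f_j=\sum_i\phi_j(b_i)g_i$. For the last assertion, use the basis $\{1\}$ and let $\gamma\to1$.
\end{proof}

For a seminorm $z$ on $K[u]$, put
\[r_Ez=(z|_{E[u]})_K.\]
Then $z\le r_Ez$, and $r_E$ is idempotent. By Lemma \ref{tensor}, $r_E$ commutes with finite maxima and with multiplication by positive real numbers. The lemma also shows that if $z\le z'$ on $P_\nu$, then $r_Ez\le r_Ez'$ on $P_\nu$.

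Poineau proved that, because $E$ is algebraically closed, $z\mapsto z_K$ preserves multiplicativity and defines a continuous section $\Aff^n_E\to\Aff^n_K$ of the restriction map (\cite{Poineau} Lemme 3.1 and Corollaires 3.7 and 3.14). Thus $r_E$ is a continuous retraction of $\Aff^n_K$.

Given seminorms $z,z'\le w$, we write $z\preceq_wz'$ if $z'(f)<w(f)$ implies $z(f)<w(f)$ for all $f\in K[u]$.

\begin{lemma}\label{direction}
Suppose $K$ is spherically complete and $r_Ew=w$. If $z\preceq_wz'$, then $r_Ez\preceq_wr_Ez'$.
\end{lemma}
\begin{proof}
Note first that $r_Ez,r_Ez'\le w$. Fix $\nu$. Both $w$ and $z''=\max(z',w/2)$ induce norms on the quotient of $P_\nu$ by the kernel of $w$. Two norms on a finite-dimensional space over a spherically complete field have a common orthogonal basis (\cite{BE} Section 1). Let $(e_i)$ be such a basis.

If $z'(e_i)=w(e_i)$, then $z(e_i)\le z''(e_i)$. Otherwise $z(e_i)<w(e_i)$ by hypothesis. Hence there is $\varepsilon\in[1/2,1)$ with $z(e_i)\le\max(z''(e_i),\varepsilon w(e_i))$ for all $i$. By orthogonality,
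\[z\le\max(z'',\varepsilon w)=\max(z',\varepsilon w)\quad\text{on }P_\nu.\]
Applying $r_E$ gives $r_Ez\le\max(r_Ez',\varepsilon w)$ on $P_\nu$. As $\nu$ was arbitrary, the lemma follows.
\end{proof}

For a finite set $J$, let $\Kos(J)$ be the Koszul complex whose basis consists of the subsets $I\subseteq J$, with $I$ in homological degree $|I|$ and $\partial I=\sum_{i\in I}\pm(I\setminus\{i\})$. It is contractible unless $J$ is empty.

Suppose $(E_i)_{i\in J}$ are subfields such that the retractions $r_i=r_{E_i}$ of $\Aff^n_K$ commute. Let $r_I$ be the composite of the $r_i$ for $i\in I$. For a point $x$, the family
\[\II_x=\{I\subseteq J: r_Ix=r_Jx\}\]
is closed under supersets. Let $Q_x$ be the quotient of $\Kos(J)$ by the span of the subsets not in $\II_x$. We say that $Q_x$ has \emph{length at most $h$} if it is homotopy equivalent to a complex of finitely generated free abelian groups in homological degrees $[0,h]$.

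\begin{proposition}\label{key}
Suppose $n=d\ge1$ and $x\in\Aff^d_K$. Then $Q_x$ has length at most $d$. Moreover, either $Q_x$ has length at most $d-1$, or both $x'\mapsto r_Jx'$ and $x'\mapsto\II_{x'}$ are constant on a neighbourhood of $x$.
\end{proposition}
\begin{proof}
Choose a spherically complete, algebraically closed extension $L$ of $K$ with $|L^\times|=\mathbb{R}_{>0}$. Let $\pi:\Aff^d_L\to\Aff^d_K$ be the restriction and $\sigma$ its continuous section $z\mapsto z_L$. The retraction of $\Aff^d_L$ defined by $E_i$ is $\sigma r_i\pi$. These maps commute, and the statement for $\sigma(x)$ implies the statement for $x$. So we may assume $K=L$.

\emph{Step 1: a bound on the length.} Put $y=r_Jx$, which is fixed by every $r_i$, and
\[B=\{f\in K[u]:y(f)\le1\}/\{f\in K[u]:y(f)<1\}.\]
This is a subring of the residue field of $\HH(y)$. It is therefore a domain of transcendence degree at most $d$ over the residue field $\widetilde K$ of $K$. A point $z\le y$ defines a prime ideal $\pp_z\subset B$, consisting of the classes of those $f$ with $z(f)<1$. Since $|K^\times|=\mathbb{R}_{>0}$, we have $\pp_z=0$ if and only if $z=y$, and $\pp_z\supseteq\pp_{z'}$ if and only if $z\preceq_yz'$. Lemma \ref{direction} gives
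\begin{equation}\label{congruence}
\pp_z=\pp_{z'}\ \Longrightarrow\ \pp_{r_Iz}=\pp_{r_Iz'}\quad\text{for all }I\subseteq J.
\end{equation}
Let
\[h=\trdeg_{\widetilde K}B-\trdeg_{\widetilde K}B/\pp_x\le d.\]
Passing from a domain to its quotient by a nonzero prime lowers the transcendence degree, so a chain of primes from $0$ to $\pp_x$ has length at most $h$. We claim that $Q_x$ has length at most $h$. If $x=y$, then $Q_x=\Kos(J)$ and this is clear. Assume $x\ne y$, so that $J\neq\emptyset$ and $h\ge1$.

Write $\pp_I=\pp_{r_Ix}$. These ideals decrease as $I$ grows. Put
\[\overline I=\{i\in J:\pp_{I\cup\{i\}}=\pp_I\}.\]
By (\ref{congruence}), $I\mapsto\overline I$ is order-preserving and $\pp_{\overline I}=\pp_I$. It follows that this is a closure operator, and that $\pp_I\supsetneq\pp_{I'}$ whenever $I\subsetneq I'$ are closed.

The subsets not in $\II_x$ form the simplicial complex $\Delta=\{I:\pp_I\ne0\}$. As $\Kos(J)$ is contractible, $Q_x$ is homotopy equivalent to the augmented chain complex of $\Delta$, shifted up by two degrees. The closure operator gives a homotopy equivalence from the poset of nonempty faces of $\Delta$ to the poset of nonempty closed faces. If $\overline\emptyset\ne\emptyset$, the latter has a least element, and $Q_x$ is contractible. Otherwise its elements satisfy $0\subsetneq\pp_I\subsetneq\pp_x$, so its chains have at most $h-1$ elements and its order complex has dimension at most $h-2$. This proves the claim.

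It remains to prove local constancy when $h=d$. In that case $\trdeg B=d$, so $y$ is a norm, and $B/\pp_x=\widetilde K$. We will find a neighbourhood of $x$ whose points $x'$ all satisfy
\begin{equation}\label{nearby}
x'\le y\quad\text{and}\quad\pp_{x'}=\pp_x.
\end{equation}
By (\ref{congruence}), this gives $\pp_{r_Ix'}=\pp_I$ for all $I$, and hence $r_Jx'=y$ and $\II_{x'}=\II_x$.

\emph{Step 2: an invariant affinoid domain.} Choose $\nu\ge1$ such that $P_\nu$ contains lifts of $d$ algebraically independent elements of $B$. Let $f_1,\ldots,f_N$ be an orthonormal basis of $(P_\nu,y)$, and put
\[V=\{z\in\Aff^d_K:z(f_j)\le1\text{ for all }j\}=\{z\in\Aff^d_K:z\le y\text{ on }P_\nu\}.\]
By the first description, $V$ is a strictly affinoid Weierstrass domain in a large polydisc, and $K[u]$ is dense in its algebra $\mathscr A$. By the second, $V$ contains $x$ and $y$ and is stable under every $r_i$.

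We use the following facts about the reduction map $\red:V\to\operatorname{Spec}\widetilde{\mathscr A}$ (\cite{Ber90} Section 2.4). Preimages of closed sets are open. Each generic point has exactly one preimage. If $y_1,\ldots,y_q$ are these preimages, then the spectral seminorm of $V$ is $w=\max_jy_j$.

By the density of $K[u]$, for $z,z'\in V$ we have $z\preceq_wz'$ exactly when $\red(z)$ is a specialization of $\red(z')$. Since $y_j\le r_iy_j$, the generic point $\red(y_j)$ is a specialization of $\red(r_iy_j)$. Therefore $r_iy_j=y_j$, and so $r_iw=w$.

The residue field of $\red(y)$ has transcendence degree $d$ by the choice of $\nu$. Hence $\red(y)$ is a generic point, say $y=y_1$. If $x\preceq_wy_j$, then Lemma \ref{direction} gives $y=r_Jx\preceq_wy_j$, which forces $j=1$. Thus $\red(x)$ lies on no other irreducible component. We can therefore find $g\in K[u]$ with
\[w(g)\le1,\qquad x(g)=1,\qquad y_j(g)<1\ \text{ for }j\ne1.\]

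\emph{Step 3: the neighbourhood.} Since $B/\pp_x=\widetilde K$, for every polynomial $f$ with $y(f)\le1$ there is $c\in K$ with $|c|\le1$ and $x(f-c)<1$. In particular $\red(x)$ is a closed point, so $O=\red^{-1}(\red(x))$ is open in $V$. Choose such a constant $c_j$ for each $f_j$. Then
\[O\subseteq\{z\in\Aff^d_K:z(f_j-c_j)<1\text{ for all }j\}\subseteq V,\]
so $O$ is open in $\Aff^d_K$.

Let $x'\in O$, and let $f$ be a polynomial with $y(f)\le1$. For large $a$ we have $w(g^af)\le1$. As $x'(g)=1$, we get $x'(f)=x'(g^af)\le1$. The inequality is strict exactly when the reduction of $g^af$ vanishes at $\red(x)$, and this condition does not depend on $x'$. This proves (\ref{nearby}).
\end{proof}

To produce commuting retractions we use elementary submodels, a standard tool in the theory of Corson and Valdivia compacta (\cite{Bandlow}, \cite{KM}). Fix a regular cardinal $\theta$ so large that all the fields, spaces and maps under discussion belong to $H(\theta)$. A \emph{model} is an elementary submodel $M$ of $(H(\theta),\in)$ which has the valued field $K$ as an element. Every infinite subset of $H(\theta)$ is contained in a model of the same cardinality, and the union of a chain of models is a model. A countable set which is an element of $M$ is a subset of $M$.

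The field $K\cap M$ is algebraically closed and non-trivially valued, so its closure $K_M$ is a subfield in our sense. We write $r_M$ for $r_{K_M}$.

\begin{lemma}\label{models}
Let $M$ be a model.
\begin{enumerate}
\item If $Z\in M$ is a closed subset of $\Aff^n_K$, then $r_M(Z)\subseteq Z$.
\item If $g\in M$ is a continuous map $\Aff^n_K\to\Aff^{n'}_K$, then $r_Mg=gr_M$.
\item If $N\supseteq M$ is a model, then $r_Mr_N=r_M=r_Nr_M$.
\item If $M$ is the union of a chain of models $M_\alpha$, then $r_{M_\alpha}x\to r_Mx$ for every point $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $r_M$ fixes every point $x\in\Aff^n_K\cap M$. Indeed, for each $\nu$ and each rational $\gamma\in(0,1)$, the space $P_\nu$ has a $\gamma$-orthogonal basis for the seminorm $x$. By elementarity there is one in $M$, and its members have coefficients in $K\cap M$. Hence $x\le r_Mx\le\gamma^{-1}x$ on $P_\nu$.

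Now let $Z$ and $g$ be as in (1) and (2), and let $x\in Z$. The topology of $\Aff^n_{K_M}$ is generated by conditions $a<z(f)<b$ with $a,b\in\mathbb{Q}$ and $f\in(K\cap M)[u]$. By elementarity, finitely many such conditions on $x$ and $g(x)$ are also satisfied by $x'$ and $g(x')$ for some $x'\in Z\cap M$. So there is a net $(x_\beta)$ in $Z\cap M$ such that, after restriction to $K_M$, the nets $x_\beta$ and $g(x_\beta)$ converge to $x$ and $g(x)$. The points $x_\beta$ and $g(x_\beta)$ are fixed by $r_M$. Extending scalars back to $K$ gives
\[x_\beta\to r_Mx,\qquad g(x_\beta)\to r_Mg(x).\]
This proves (1), and also (2) on taking $Z=\Aff^n_K$.

Part (3) follows from the transitivity of extension of scalars. In (4), the points $r_{M_\alpha}x$ converge to $x$ after restriction to $K_M$. They are fixed by $r_M$, so they converge to $r_Mx$.
\end{proof}

\section{Cohomological Dimension of Non-Paracompact Berkovich Spaces}\label{cohomology}
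We now apply the previous section to sheaves, beginning with two general lemmas.

\begin{definition}
For a bounded complex $C$ in a Grothendieck abelian category, write $\pd C\le n$ if $\Ext^i(C,F)=0$ for all $i>n$ and all objects $F$. The flabby dimension $\fl(Y)$ of a topological space $Y$ is the least $n$ such that $H^i_Z(Y,F)=0$ for all $i>n$, all closed $Z\subseteq Y$ and all abelian sheaves $F$.
\end{definition}

Thus $\fl(Y)\le n$ means that $\pd\ZZ_Z\le n$ for every closed $Z$. The next lemma is Auslander's \cite{Auslander}, stated for complexes.

\begin{lemma}\label{auslander}
Suppose a bounded complex $C$ is the union of a continuous well-ordered chain of subcomplexes $C_\alpha$. If $\pd C_0\le n$ and $\pd(C_{\alpha+1}/C_\alpha)\le n$ for all $\alpha$, then $\pd C\le n$.
\end{lemma}
\begin{proof}
Let $F^\bullet$ be an injective resolution of an object $F$, and let $c$ be a cocycle of degree $i>n$ in $\Hom^\bullet(C,F^\bullet)$. We construct compatible primitives $b_\alpha$ of the restrictions $c|_{C_\alpha}$. The first exists by hypothesis, and at limit ordinals we take unions. Given $b_\alpha$, extend it by injectivity to a cochain $b$ on $C_{\alpha+1}$. Then $c-\partial b$ is a cocycle on $C_{\alpha+1}/C_\alpha$. It has a primitive, which we add to $b$.
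\end{proof}

\begin{lemma}\label{formal}
\begin{enumerate}
\item The condition $\fl(Y)\le n$ passes to open and to closed subspaces. It can be checked on an open cover, or on a finite closed cover.
\item Let $Y$ be compact Hausdorff of covering dimension at most $d$, and let $t<\omega$. If $U$ is a union of at most $\aleph_t$ open $\sigma$-compact subsets of $Y$, then $\pd\ZZ_U\le d+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A sheaf is flabby if and only if its $H^1_Z$ vanishes for all closed $Z$. So $\fl(Y)\le n$ says that the $n$-th cosyzygy in an injective resolution of any sheaf is flabby. Flabbiness is a local property, which gives the assertions about open sets. For a closed embedding $i:Y'\to Y$ we have $H^*_Z(Y,i_*F)=H^*_{Z\cap Y'}(Y',F)$. Also, if $Y=Y_1\cup Y_2$ is a closed cover, every sheaf is an extension of one supported on $Y_1$ by one supported on $Y_2$. This proves (1).

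If $t=0$ in (2), then $U$ is $\sigma$-compact. It is therefore paracompact of covering dimension at most $d$, and $H^i(U,F)=0$ for $i>d$. If $t>0$, write $U$ as the union of a continuous chain of open sets $U_\alpha$, each a union of at most $\aleph_{t-1}$ open $\sigma$-compact sets. By induction $\pd(\ZZ_{U_{\alpha+1}}/\ZZ_{U_\alpha})\le d+t$, and Lemma \ref{auslander} applies.
\end{proof}

For the next two propositions, $k$ is non-trivially valued, $X$ is a strictly $k$-affinoid space of dimension at most $d$, where $d\ge1$, and $Z\subseteq|X|$ is a closed subset with complement $U$. By Noether normalization, we can embed $X$ as a closed subspace of a closed unit polydisc in $\Aff^n_k$ so that the projection $p$ to the unit polydisc in the first $d$ coordinates is finite.

Let $K$ be the completion of an algebraic closure $k^a$, and let $G=\operatorname{Aut}(k^a/k)$. Then $|X|=|X_K|/G$ by \cite{Ber90} Corollary 1.3.6. We identify subsets of $|X|$ with $G$-stable subsets of $|X_K|\subseteq\Aff^n_K$. All sheaves are on $|X|$, but conditions on points are tested on $X_K$.

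From now on, models are required to have $k$, $k^a$, $|X_K|$ and $Z$ as elements. For a model $M$, the field $k^a\cap M$ is dense in $K_M$. It is $G$-stable, since the orbit of any of its elements is a finite set belonging to $M$. Hence $r_M$ commutes with $G$. By Lemma \ref{models}, $r_M$ preserves $|X_K|$ and $Z$ and commutes with $p$.

Let $\mathbf r=(r_1,\ldots,r_m)$ be a \emph{commuting list}, by which we mean a list of pairwise commuting retractions of $\Aff^n_K$, each attached to a model. For $I\subseteq I'\subseteq\{1,\ldots,m\}$ we have $r_I^{-1}Z\subseteq r_{I'}^{-1}Z$, where preimages are taken in $X_K$. The natural maps, with Koszul signs, define complexes with terms
\[C^Z(\mathbf r)_j=\bigoplus_{|I|=j}\ZZ_{r_I^{-1}Z},\qquad C^U(\mathbf r)_j=\bigoplus_{|I|=j}\ZZ_{r_I^{-1}U}\]
in homological degree $j$. They fit into an exact sequence
\begin{equation}\label{UZ}
0\to C^U(\mathbf r)\to\Kos(\{1,\ldots,m\})\otimes\ZZ_{|X|}\to C^Z(\mathbf r)\to0.
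\end{equation}

\begin{proposition}\label{pieces}
In the derived category, $C^Z(\mathbf r)$ is a finite iterated extension of objects $\ZZ_S[j]$, where either $S$ is locally closed and $j\le d-1$, or $S$ is open and $j=d$.
\end{proposition}
\begin{proof}
For $x\in X_K$, put $c_x(I)=\{i:r_ir_Ix=r_Ix\}$. This set contains $I$, increases with $I$, and depends only on the $G$-orbit of $x$. The condition $i\in c_x(I)$ is closed in $x$.

List the subsets of $\{1,\ldots,m\}$ as $J_1,J_2,\ldots$ in an order refining inclusion. For each $a$, the set
\[\{x\in r_I^{-1}Z:c_x(I)\in\{J_1,\ldots,J_a\}\}\]
is open in $r_I^{-1}Z$. As $I$ varies, these sets define a subcomplex of $C^Z(\mathbf r)$. It suffices to treat the graded piece $D$ of this finite filtration corresponding to a subset $J$. Put
\[W=r_J^{-1}\{y\in Z:r_iy\ne y\text{ for all }i\notin J\},\]
a locally closed set, and define $\II_x$ and $Q_x$ using $(r_i)_{i\in J}$. The summand of $D$ indexed by $I$ is zero unless $I\subseteq J$, in which case it is the constant sheaf on $\{x\in W:I\in\II_x\}$. So if $S\subseteq W$ is locally closed and $\II_x$ is constant on $S$, then
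\begin{equation}\label{stratum}
D\otimes\ZZ_S\cong Q_x\otimes\ZZ_S\qquad(x\in S).
\end{equation}

We claim that $\II_x=\II_{p(x)}$. Since $r_Ix\le r_Jx$, it is enough to show that two points $z\le z'$ of $X_K$ with the same image $v$ under $p$ are equal. By density, $z\le z'$ on the whole algebra $\mathscr O(X_K)$. The fibre over $v$ is the spectrum of a finite $\HH(v)$-algebra. If $z\ne z'$, this algebra has an idempotent equal to $1$ at $z$ and $0$ at $z'$. Approximate it by $f/b$, where $f\in\mathscr O(X_K)$ and $b$ is a function on the polydisc with $v(b)\ne0$. Then $z(f)>z'(f)$, a contradiction.

Let $\Omega$ be the $G$-stable open set of points of $X_K$ near which both $r_Jx$ and $\II_x$ are constant. Since $p$ has finite fibres and $r_J$ is continuous, $r_J$ is locally constant wherever $pr_J=r_Jp$ is. The retractions $r_i$ of $\Aff^d_K$ commute, because the projection $\Aff^n_K\to\Aff^d_K$ is surjective and compatible with them. Proposition \ref{key} now shows that $Q_x$ has length at most $d$ for all $x\in X_K$, and length at most $d-1$ for $x\notin\Omega$.

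The set $W\cap\Omega$ is open, because $W$ is a union of fibres of $r_J$. It is a finite disjoint union of open sets on which $\II_x$ is constant. The set $W\setminus\Omega$ has a finite stratification by the value of $\II_x$, as each condition $I\in\II_x$ is closed. Thus $D$ is an iterated extension of the complexes (\ref{stratum}) for these sets $S$. We conclude by replacing each $Q_x$ with a free complex of the stated length and filtering it by degree.
\end{proof}

\begin{proposition}\label{open}
We have $\pd\ZZ_U\le2d-1$.
\end{proposition}
\begin{proof}
If a model $N$ contains the members of a commuting list $\mathbf r$, then $(\mathbf r,r_N)$ is a commuting list by Lemma \ref{models}(2). In that case put
\[C(N;\mathbf r)=r_N^*C^U(\mathbf r).\]
Its summand indexed by $I$ is the constant sheaf on the open set $(r_Ir_N)^{-1}U$. We prove the following statement by induction on the infinite cardinal $\lambda$.

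\smallskip
$(*)_\lambda$ \emph{For every commuting list $\mathbf r$ and every $A\subseteq H(\theta)$ with $|A|\le\lambda$, there is a model $N\supseteq A\cup\{r_1,\ldots,r_m\}$ with $|N|\le\lambda$ and $\pd C(N;\mathbf r)\le2d-1$.}
\smallskip

The proposition is the case where $\mathbf r$ is empty and $A=K$, since then $r_N$ is the identity.

For $\lambda=\aleph_0$, take any countable model $N$ containing $A$ and the $r_i$. The compact space $r_N(X_K)$ is metrizable, as its points are separated by the countably many polynomials over $K\cap N$. Hence $r_N^{-1}S$ is $\sigma$-compact for every open $S$. The space $|X|$ has covering dimension at most $d$ (\cite{Ber90} Theorem 3.2.6). By Lemma \ref{formal}(2), we get $\pd r_N^*\ZZ_S\le d$ for $S$ open, and therefore $\pd r_N^*\ZZ_S\le d+1$ for $S$ locally closed.

If $m=0$, this gives $\pd C(N;\mathbf r)\le d\le2d-1$. If $m>0$, Proposition \ref{pieces} gives
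\[\pd r_N^*C^Z(\mathbf r)\le\max\big((d+1)+(d-1),\,d+d\big)=2d.\]
The middle term of (\ref{UZ}) is then acyclic, so $C(N;\mathbf r)\cong r_N^*C^Z(\mathbf r)[-1]$. This proves $(*)_{\aleph_0}$.

Now let $\lambda$ be uncountable. We may assume $A$ is nonempty and write $A=\{a_\alpha:\alpha<\lambda\}$. We build a continuous chain of models $N_\alpha$, for $\alpha<\lambda$, with $|N_\alpha|\le|\alpha|+\aleph_0<\lambda$. Obtain $N_0$ by applying $(*)_{\aleph_0}$ to $\mathbf r$. Obtain $N_{\alpha+1}$ by applying the induction hypothesis to the list $(\mathbf r,r_{N_\alpha})$ and the set $N_\alpha\cup\{a_\alpha\}$. Take unions at limit ordinals, and put $N=\bigcup_\alpha N_\alpha$.

By parts (1), (3) and (4) of Lemma \ref{models}, the open sets $(r_Ir_{N_\alpha})^{-1}U$ form a continuous increasing chain with union $(r_Ir_N)^{-1}U$. So the $C(N_\alpha;\mathbf r)$ form a continuous chain of subcomplexes with union $C(N;\mathbf r)$. Since $r_{N_\alpha}r_{N_{\alpha+1}}=r_{N_\alpha}$, we have
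\[\operatorname{cone}\big(C(N_\alpha;\mathbf r)\to C(N_{\alpha+1};\mathbf r)\big)\cong C(N_{\alpha+1};\mathbf r,r_{N_\alpha}).\]
The right-hand side has $\pd\le2d-1$ by construction, as does $C(N_0;\mathbf r)$. Lemma \ref{auslander} gives $(*)_\lambda$.
\end{proof}

For the rest of the paper, $k$, $X$, $d$, $t$ and $s$ are as in Theorem \ref{main}.

\begin{theorem}\label{flabby}
We have $\fl(|X|)\le d+s$.
\end{theorem}
\begin{proof}
Every point has an open neighbourhood which is a finite union of closed subsets, each homeomorphic to an open subset of an affinoid domain. By Lemma \ref{formal}(1), we may assume that $X$ is affinoid of dimension at most $d$. Then $|X|$ has covering dimension at most $d$, and for a closed set $Z$ with complement $U$ we have
\begin{equation}\label{triangle}
\pd\ZZ_Z\le\max(d,\pd\ZZ_U+1).
\end{equation}

The algebra of $X$ has a dense subset of cardinality at most $\aleph_t$. So $|X|$ has a basis of at most $\aleph_t$ open $\sigma$-compact sets. If $t$ is finite, Lemma \ref{formal}(2) and (\ref{triangle}) give $\fl(|X|)\le d+t+1$.

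For the bound $2d$, choose a nonempty $k$-free polyradius $\rho$ such that $X$ becomes strictly affinoid over the non-trivially valued field $k_\rho$ (\cite{Ber90} Section 2.1). Sending $x$ to the seminorm $\sum f_\nu T^\nu\mapsto\max x(f_\nu)\rho^\nu$ defines a continuous section of $|X_{k_\rho}|\to|X|$, and hence a closed embedding. By Lemma \ref{formal}(1), we may replace $X$ by $X_{k_\rho}$. Proposition \ref{open} and (\ref{triangle}) now give $\fl(|X|)\le2d$.
\end{proof}

\begin{theorem}\label{homdim}
\begin{enumerate}
\item Let $\Lambda$ be a commutative Noetherian ring of global dimension $g$. The category of sheaves of $\Lambda$-modules on $|X|$ has homological dimension at most $d+s+g$.
\item The category of \'etale $\FF_\ell$-sheaves on $X$ has homological dimension at most $2d+s+\cd_\ell(k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case it suffices to show that every nonzero sheaf $F$ has a nonzero subsheaf satisfying the bound on $\pd$. Every sheaf then has a continuous well-ordered filtration with such graded pieces, and Lemma \ref{auslander} applies.

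For (1), let $\mathfrak a$ be maximal among the annihilators of nonzero germs of $F$, at all points. As $\mathfrak a$ is finitely generated, such a germ extends to a section on an open set $V$ which is killed by $\mathfrak a$. By maximality, every nonzero germ of this section has annihilator $\mathfrak a$. So $F$ contains $(\Lambda/\mathfrak a)_S$, where $S$ is the support of the section, a closed subset of $V$. For any sheaf $F'$, the complex
\[R\Hom((\Lambda/\mathfrak a)_S,F')\cong R\Hom_\Lambda(\Lambda/\mathfrak a,R\Gamma_S(V,F'))\]
has no cohomology above degree $d+s+g$, by Theorem \ref{flabby}.

For (2), let $\pi$ be the morphism from the \'etale site to $|X|$, and let $G_x$ be the absolute Galois group of $\HH(x)$. We use three results of \cite{Ber93}. By Proposition 4.2.4, $(R^q\pi_*F)_x=H^q(G_x,F_x)$. By Theorem 2.5.1, $\cd_\ell(G_x)\le d+\cd_\ell(k)$. By Theorem 3.4.1, finite \'etale covers of the germ $(X,x)$ are equivalent to those of $\HH(x)$.

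Among all points $x$ and all nonzero finite $G_x$-submodules of $F_x$, choose a submodule of least dimension. It extends to a finite local system $\mathscr L$ on an open neighbourhood $V$ of $x$. After shrinking $V$, the inclusion extends to a map $\mathscr L\to F|_V$. By minimality, this map is zero or injective on each stalk. The set $V'$ where it is zero is open, so its image is $\mathscr L_S=\mathscr L/\mathscr L_{V'}$, where $S=V\setminus V'$. The extension by zero of $\mathscr L_S$ is a nonzero subsheaf of $F$, and
\[R\Hom(\mathscr L_S,F')\cong R\Gamma_S\big(|V|,R\pi_*(\mathscr L^\vee\otimes F')\big).\]
By Theorem \ref{flabby}, this has no cohomology above degree $(d+s)+(d+\cd_\ell(k))$.
\end{proof}

Recall from \cite{BS} Definition 11.18 that a commutative algebra $A$ is descendable of index at most $n$ if the map $\operatorname{fib}(\mathbf 1\to A)^{\otimes n}\to\mathbf 1$ is null. Aoki showed that a surjection of profinite sets need not give a descendable algebra \cite{Aoki}. This does not happen over a compact Berkovich space, whatever its weight. The passage from injective dimension to descendability below is the one used in \cite{Aoki} and \cite{Jiang}.

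\begin{corollary}
Suppose $|X|$ is compact Hausdorff and $q:Y\to|X|$ is a continuous surjection from a compact Hausdorff space. Then $Rq_*\ZZ$ is descendable of index at most $2d+2$ in $D(|X|,\ZZ)$.
\end{corollary}
\begin{proof}
We may replace $Y$ by a profinite set surjecting onto it. By proper base change, $Rq_*\ZZ$ is then a sheaf, and $\ZZ\to q_*\ZZ$ is injective with torsion-free cokernel $Q$. The map in question is a class in $\Ext^{n}(Q^{\otimes n},\ZZ)$. This group vanishes for $n=2d+2$ by Theorem \ref{homdim}(1).
\end{proof}

We turn to the lower bounds. Wiegand \cite{Wiegand} and Aoki \cite{Aoki} studied the cohomology of a product of one-point compactifications of discrete sets with the corner removed. We adapt their construction, replacing the isolated points by $d$-dimensional pieces of polydiscs.

\begin{theorem}\label{sharp}
Suppose $k$ is non-trivially valued and $X$ is strictly analytic. Consider either of the following cases.
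\begin{enumerate}
\item Sheaves of $\Lambda$-vector spaces on $|X|$, for a field $\Lambda$. Put $e=d$.
\item \'Etale sheaves of $\Lambda$-vector spaces, where $k$ is algebraically closed and $\Lambda=\FF_\ell$ with $\ell$ different from the residue characteristic. Put $e=2d$.
\end{enumerate}
Then there are an open subset $V\subseteq X$, a closed subset $Z\subseteq V$ and a sheaf $F$ on $V$ such that
\[H^{e+s}_Z(V,F)\ne0\qquad\text{and}\qquad H^{e+s-1}(V\setminus Z,F)\ne0.\]
In particular, the homological dimension on $X$ is at least $e+s$.
\end{theorem}
\begin{proof}
Replace $k$ by the completion of its perfect closure and $X$ by its reduction. This does not change the category of sheaves in question. Now $X$ has a smooth rigid point $x$ at which it has dimension $d$. Such a point has an open neighbourhood $V$ isomorphic to an open polydisc over $\HH(x)$. Enlarging $k$ does not decrease its density. So after rescaling, we may assume that $V$ is an open polydisc over $k$ containing the closed unit polydisc, and that $k$ has density at least $\aleph_{s-1}$.

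The closed unit disc contains a family $(D_a)_{a\in A}$ of disjoint open discs with $k$-rational centres, with $|A|=\aleph_{s-1}$. This is clear if $s=1$. If $s>1$, choose $\varpi\in k$ with $0<|\varpi|<1$, and let $k^\circ$ be the valuation ring. Some quotient $k^\circ/\varpi^j$ has at least $\aleph_{s-1}$ elements, since otherwise $k$ would have a smaller dense subset. Representatives of these classes serve as centres. Choose a smaller closed disc $D'_a\subset D_a$ of positive radius with the same centre.

For $\mathbf a\in A^s$, let $B_{\mathbf a}$ be the compact polydisc defined by $u_i\in D'_{a_i}$ for $i\le s$ and $|u_i|\le1$ for $i>s$. There is a sheaf $F_{\mathbf a}$ supported in $B_{\mathbf a}$ with
\[H^e(V,F_{\mathbf a})\cong\Lambda,\qquad H^j(V,F_{\mathbf a})=0\ \text{ for }j>e.\]
In case (1), take $\Lambda_S$, where $S\subset B_{\mathbf a}$ is an open $d$-cell of monomial points. In case (2), take the extension by zero of $\Lambda$ from an open polydisc inside $B_{\mathbf a}$. The trace map identifies its $H^{2d}$ with $\Lambda$, and the higher groups vanish (\cite{Ber93} Theorems 7.2.1 and 4.2.6). Put $F=\bigoplus_{\mathbf a}F_{\mathbf a}$.

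For $I\subseteq\{1,\ldots,s\}$, let $U_I\subseteq V$ be the open set where $u_i\in\bigcup_aD_a$ for all $i\in I$. Put $Z=V\setminus\bigcup_iU_{\{i\}}$. The set $U_I$ is a disjoint union of open sets indexed by $\mathbf b\in A^I$. On the one indexed by $\mathbf b$, the sheaf $F$ is the sum of the $F_{\mathbf a}$ with $\mathbf a|_I=\mathbf b$, and these are supported in a common compact subset. Cohomology on a compact Hausdorff space commutes with direct sums. So does $R\pi_*$ in case (2), by the formula for its stalks. Therefore
\[H^j(U_I,F)\cong\prod_{\mathbf b\in A^I}\ \bigoplus_{\mathbf a|_I=\mathbf b}H^j(V,F_{\mathbf a}).\]

The \v Cech resolution of $\Lambda_Z$ by the $\Lambda_{U_I}$ gives a spectral sequence
\[E_1^{i,j}=\bigoplus_{|I|=i}H^j(U_I,F)\ \Longrightarrow\ H^{i+j}_Z(V,F),\]
concentrated in $i\le s$ and $j\le e$. Hence $H^{e+s}_Z(V,F)=E_2^{s,e}$. This is the space of all functions $A^s\to\Lambda$, modulo sums $\phi_1+\cdots+\phi_s$ in which $\phi_i$ has finite support on every line in the $i$-th direction.

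The constant function $1$ is not such a sum, by Kuratowski's argument \cite{Kuratowski}. Choose $A_i\subseteq A$ of cardinality $\aleph_{i-1}$. For $i=s,s-1,\ldots,1$ in turn, counting gives $a_i\in A_i$ such that $\phi_i$ vanishes on
\[A_1\times\cdots\times A_{i-1}\times\{(a_i,\ldots,a_s)\}.\]
Then all the $\phi_i$ vanish at $(a_1,\ldots,a_s)$.

Thus $H^{e+s}_Z(V,F)\ne0$. Since $H^{e+s}(V,F)=0$, the group $H^{e+s-1}(V\setminus Z,F)$ surjects onto it. Finally, $H^{e+s}_Z(V,F)$ is the group $\Ext^{e+s}$ between the extensions by zero to $X$ of $\Lambda_Z$ and $F$.
\end{proof}

\begin{remark}
If $X$ is paracompact, Berkovich's theorem and Theorem \ref{flabby} show that every open subset of $|X|$ has cohomological dimension at most $d+s-1$. In the situation of Theorem \ref{sharp}(1), this value is attained. So for such $X$, the bound $d$ holds for all open subsets exactly when $d=1$ or $k$ has a countable dense subset.
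\end{remark}

\begin{question}
Sheaves on a Berkovich space account only for the overconvergent sheaves on the associated rigid space, and our upper bounds do not cover the others. Does every rigid analytic space of dimension $d$, viewed as an adic space, have flabby dimension at most $2d$?
\end{question}

\end{document}
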